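\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ps}[2]{\mathbb{#1}[\![#2]\!]}
\newcommand{\Ls}[2]{\mathbb{#1}(\!(#2)\!)}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}

\title[Interlaced trajectories without summability]{Interlaced trajectories
are o-minimal: a proof without summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

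\begin{document}

\begin{abstract}
Let $\Gamma$ be a member of an interlaced, analytically non-oscillatory
integral pencil of an analytic vector field at $(\R^3,0)$. Le Gal, Sanz and
Speissegger showed that $\R_{\an,\Gamma}$ is model complete, o-minimal and
polynomially bounded. The core of their proof is a transcendence property of a
divergent series, obtained from multisummability and Stokes phenomena. We give
a short proof of their theorem in which this property comes from linear algebra
over $\Ls{R}{x}$ and the implicit function theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\xi$ is a real analytic vector field defined near $0\in\R^3$ and
vanishing at $0$. A \textbf{trajectory at $0$} of $\xi$ is the image $\Gamma$ of
a nonconstant solution $\gamma:(\alpha,\beta]\to\R^3$ that tends to $0$ as
$t\to\alpha$. The sets $\gamma((\alpha,c])$, for $\alpha<c\le\beta$, are the
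\textbf{tails} of $\Gamma$. We write $\R_{\an}$ for the real field with
restricted analytic functions. This structure is model complete and o-minimal,
and it defines exactly the globally subanalytic sets (see van den Dries and
Miller \cite{DM}). The question is when its expansion $\R_{\an,\Gamma}$ by
$\Gamma$ is still o-minimal.

The relevant vocabulary is that of Cano, Moussu and Sanz \cite{CMS1,CMS2}. The
trajectory $\Gamma$ is \textbf{analytically non-oscillatory} if each
semianalytic set contains or avoids some tail of $\Gamma$. Such a trajectory has
\textbf{iterated tangents}: its lift under the blowing-up of $0$ tends to a
single point, so does its lift under the blowing-up of that point, and so on.
The trajectories with a given sequence of iterated tangents form an
\textbf{integral pencil}, which is called analytically non-oscillatory if all
its members are. Such a pencil is \textbf{interlaced} if any two disjoint
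members wind around each other. This means that, in suitable analytic
coordinates, they have tails that are the graphs of maps
$h,\tilde h:(0,\epsilon]\to\R^2$, with $h(x)-\tilde h(x)$ spiralling around the
origin as $x\to0$.

Two disjoint members of an interlaced pencil are never definable in a common
o-minimal structure. Each member on its own, however, is covered by the
following theorem of Le Gal, Sanz and Speissegger \cite{LSS}.

\medskip
\noindent\textbf{Main Theorem.}
\textit{If $\,\Gamma$ belongs to an interlaced, analytically non-oscillatory
integral pencil at $0$ of $\xi$, then $\R_{\an,\Gamma}$ is model complete,
o-minimal and polynomially bounded.}
\medskip

The proof in \cite{LSS}, the only one we know of, starts from two earlier
results. By \cite{CMS2}, the trajectory $\Gamma$ lifts to a solution of a
two-dimensional system of ODEs in \emph{final form}, asymptotic to a divergent
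formal solution $H$. By Rolin, Sanz and Sch\"afke \cite{RSS}, it is then enough
to show that $H$ is \emph{strongly analytically transcendental} (SAT). The
difficulty lies in this last property. It was established in \cite{RSS} when the
linear part of the system has non-real eigenvalues, and in \cite{LSS} in
general, both times by studying the Stokes phenomena of $H$. The general case
there requires a further normal form, the summability of $H$, a diagonalization
on complex sectors, and a composition theorem for multisummable series.

We start from the same two results of \cite{CMS2} and \cite{RSS}, stated in
Sections \ref{final} and \ref{sat}, and replace everything that comes after
them. The SAT property asks that certain reparametrizations $u_1,\dots,u_n$ of a
remainder of $H$ satisfy no convergent relation. Consider the vectors over
$\Ls{R}{x}$ that are tangent to all such relations. They form a space $T$ that
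is invariant under the variational equation, and $T\ne0$ because $H$ diverges.
The variational equation is a direct sum of $n$ blocks, one for each $u_j$. If
these are simple and pairwise non-isomorphic, then $T$ contains a whole block,
so the corresponding $u_j$ can be removed from the relations, and induction
applies (Section \ref{modules}). In Section \ref{end} we check the two
conditions by comparing poles. No statement proved in \cite{LSS} is used.

Linearizing the relations between solutions is a familiar method in differential
algebra. See Ax \cite{Ax}, or DeVilbiss and Freitag \cite{DF} for a recent use
of Kolchin's differential tangent spaces; variational equations serve a related
purpose in Casale and Weil \cite{CW}. The transcendence of $H$ alone, without
reparametrizations, is already in \cite{CMS2}. Two elementary steps below are
adapted from \cite{RSS} and \cite{LSS}; they are credited, and proved, where
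they occur. What we add is the observation that linearization yields the full
SAT property, with the divergence of $H$ entering only through the implicit
function theorem.

\section{Reduction to final form}\label{final}

\subsection*{Systems of ODEs}
We write $\R\{x,z\}$ for the ring of convergent power series in $x$ and a tuple
of variables $z$. A tuple of series \textbf{diverges} if at least one of its
components does. The symbol $O(x^m)$ stands for a formal Laurent series of order
at least $m$, or for a matrix of such series.

Let $q\ge1$ be an integer and $\Theta\in\R\{x,y_1,y_2\}^2$ with $\Theta(0)=0$,
and consider the system
\begin{equation}\label{eq:system}
x^{q+1}y'=\Theta(x,y).
\end{equation}
A \textbf{solution at $0$} is a differentiable map $h:(0,\epsilon]\to\R^2$ that
satisfies \eqref{eq:system} and tends to $0$ at $0$. A \textbf{formal solution}
is a pair $H\in\Ps{R}{x}^2$ with $H(0)=0$ that satisfies \eqref{eq:system}.

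\subsection*{The reduction}
The next statement is the part of the classification of integral pencils by
Cano, Moussu and Sanz that we need. A summary in English can be found in
\cite[Section 2]{LSS}.

\begin{fact}[\cite{CMS2}, Propositions 1.13 and 5.1, Th\'eor\`emes 4.3 and 4.5]
\label{cms}
Let $\Gamma$ be as in the Main Theorem. There are a system \eqref{eq:system}, a
formal solution $H$, a solution $h$ at $0$ and an analytic germ
$\sigma:(\R^3,0)\to(\R^3,0)$ with the following properties.
\begin{enumerate}
\item We have
$$\Theta(x,y)=A(x)y+x^{q+1}g(x,y),\qquad A(x)=a(x)I+x^rM(x),$$
where $0\le r\le q$, the map $g$ is analytic at $0$, and $a$ and the entries of
$M$ are real polynomials. The matrix $M(0)$ has no real eigenvalue, and $A(0)$
has a nonzero eigenvalue.
\item The series $H$ diverges and is the asymptotic expansion of $h$ at $0$.
\item The germ $\sigma$ is a finite composition of local blowings-up and
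ramifications, in suitable analytic coordinates. For all small $\epsilon>0$, it
maps the graph of $h$ over $(0,\epsilon]$ onto a tail of $\Gamma$.
\end{enumerate}
\end{fact}

We use (1) only through the linearization of the system along $H$.

\begin{definition}\label{rot}
A matrix $B\in\MM_2(\Ps{R}{x})$ is \textbf{rotational} (with respect to $q$) if
$B(0)$ is invertible and
$$B=aI+x^rM$$
for some $r\in\{0,\dots,q\}$, $a\in\Ps{R}{x}$ and $M\in\MM_2(\Ps{R}{x})$ such
that $M(0)$ has no real eigenvalue.
\end{definition}

\begin{remark}\label{rot-rmk}
In the situation of Fact \ref{cms}, the matrix
$$\partial_y\Theta(x,H)=aI+x^r\big(M+x^{q+1-r}\partial_yg(x,H)\big)$$
is rotational. Indeed, the matrix in parentheses has constant term $M(0)$.
Moreover, $A(0)$ is invertible: it has no real eigenvalue if $r=0$, and it is a
nonzero scalar matrix if $r>0$.
\end{remark}

\section{Reduction to a transcendence property}\label{sat}

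A tuple $u\in\Ps{R}{x}^N$ with $u(0)=0$ is \textbf{analytically transcendental}
if $f(x,u)\ne0$ for every nonzero $f\in\R\{x,z_1,\dots,z_N\}$. For $k\ge0$, let
$J_ku$ be the truncation of $u$ after degree $k$, and put
$R_ku:=(u-J_ku)/x^k$, so that $R_ku(0)=0$.

\begin{definition}[\cite{RSS}]
A nonzero $P\in\R[x]$ is \textbf{positive} if its lowest nonzero coefficient is
positive, and \textbf{$q$-short} if $\deg P<(q+1)\ord P$. The latter condition
forces $P(0)=0$. A formal solution $H$ of \eqref{eq:system} is \textbf{SAT} if
the $2n$-tuple
$$(R_kH\circ P_1,\dots,R_kH\circ P_n)$$
is analytically transcendental whenever $k\ge0$ and $P_1,\dots,P_n$ are distinct
positive $q$-short polynomials.
\end{definition}

\begin{fact}[\cite{RSS}, Theorem 2.2 and Lemma 4.1]\label{rss}
If a solution $h$ at $0$ of \eqref{eq:system} is asymptotic to a SAT formal
solution, then $\R_{\an,h}$ is model complete, o-minimal and polynomially
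bounded.
\end{fact}

The theorem cited lists the first two properties. Its proof shows that $h$
generates a quasianalytic class to which the work of Rolin, Speissegger and
Wilkie applies, and this gives the third as well \cite[Section 5]{RSW}. The fact
is used in the same form in \cite[Section 3]{LSS}.

Our task is therefore the following.

\begin{theorem}\label{main-sat}
Let $H$ be a divergent formal solution of \eqref{eq:system} such that
$\partial_y\Theta(x,H)$ is rotational. Then $H$ is SAT.
\end{theorem}

\begin{proof}[Proof of the Main Theorem from Theorem \ref{main-sat}]
Take $H$, $h$ and $\sigma$ from Fact \ref{cms}. By Remark \ref{rot-rmk} and
Theorem \ref{main-sat}, the series $H$ is SAT. So $\R_{\an,h}$ has the three
required properties by Fact \ref{rss}, and this remains true whenever we shrink
the domain $(0,\epsilon]$ of $h$. It remains to pass from $h$ to $\Gamma$.

Restrict $\sigma$ to a small closed ball $\Omega$ around $0$. Its Jacobian
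determinant $\delta$ is not identically zero. Since $H$ is analytically
transcendental (take $k=0$, $n=1$ and $P_1=x$), we have $\delta(x,H)\ne0$, and
hence $\delta(x,h(x))\ne0$ for small $x>0$. On the set
$\{p\in\Omega:\delta(p)\ne0\}$ the fibres of $\sigma$ are discrete. By the
o-minimality of $\R_{\an}$, this set is therefore a finite union of globally
subanalytic sets on each of which $\sigma$ is injective. By the o-minimality of
$\R_{\an,h}$, one of them, say $U$, contains the graph $\gr h$ once $\epsilon$
is small enough.

The set $\Delta:=\Gamma\setminus\sigma(\gr h)$ is of the form
$\gamma((c,\beta])$ with $\gamma$ analytic near $[c,\beta]$, so it is globally
subanalytic. Now
$$\Gamma=\sigma(\gr h)\cup\Delta
\qquad\text{and}\qquad
\gr h=\{p\in U:\sigma(p)\in\Gamma\setminus\Delta\}.$$
Thus $\R_{\an,\Gamma}$ and $\R_{\an,h}$ define the same sets. As $\R_{\an}$ is
model complete, the second equality also shows that both $\gr h$ and its
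complement are existentially definable in $\R_{\an,\Gamma}$. Hence model
completeness carries over too.
\end{proof}

\section{Variational modules}\label{modules}

This section proves a transcendence criterion that is valid in any dimension.
Divergence enters through the following classical lemma, a simple case of the
theorems of Artin \cite{Artin} and Tougeron \cite{Tou}. We give the usual proof.

\begin{lemma}\label{convergence}
Let $u\in\Ps{R}{x}^N$ with $u(0)=0$, and let $f\in\R\{x,z\}^N$, where
$z=(z_1,\dots,z_N)$. If $f(x,u)=0$ and $\det\partial_zf(x,u)\ne0$, then $u$
converges.
\end{lemma}

\begin{proof}
Let $d$ be the order of this determinant, and write $u=p+x^{d+1}v$ with
$p:=J_{d+1}u$ and $v:=R_{d+1}u$. The convergent matrix $S:=\partial_zf(x,p)$
agrees with $\partial_zf(x,u)$ modulo $x^{d+2}$. So $\det S$ has order $d$, and
$x^dS^{-1}$ has entries in $\R\{x\}$. By Taylor's formula,
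$$f(x,p+x^{d+1}z)=f(x,p)+x^{d+1}Sz+x^{2d+2}\rho(x,z)$$
with $\rho\in\R\{x,z\}^N$. Multiplying by $x^{-d-1}S^{-1}$, we see that $z=v$
solves
$$c(x)+z+x\,(x^dS^{-1})\,\rho(x,z)=0,$$
where $c$ is a tuple of convergent Laurent series. Substituting $z=v$ shows that
$c=O(x)$. The left-hand side is therefore analytic at the origin, vanishes
there, and has $z$-derivative $I$ there. By the implicit function theorem, the
equation has only one formal solution vanishing at $0$, and that solution
converges. Hence $v$ converges, and so does $u$.
\end{proof}

Put $K:=\Ls{R}{x}$. For $L\in\MM_N(K)$, the \textbf{module} $E(L)$ is the vector
space $K^N$ together with the operator
$$\nabla w:=w'-Lw.$$
A \textbf{submodule} is a $K$-subspace stable under $\nabla$, and a nonzero
module is \textbf{simple} if it has no submodule other than $0$ and itself. A
\textbf{morphism} is a $K$-linear map commuting with $\nabla$; its kernel and
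image are submodules. A matrix $G$ over $K$ defines a morphism
$E(L_1)\to E(L_2)$ if and only if
\begin{equation}\label{eq:morphism}
G'=L_2G-GL_1.
\end{equation}

Suppose that $u\in\Ps{R}{x}^N$ satisfies $u(0)=0$ and $u'=\Phi(x,u)$, where the
components of $\Phi$ lie in $\R\{x,z\}[1/x]$. We then say that $u$ solves the
\textbf{meromorphic system} $\Phi$, and we call $E(\partial_z\Phi(x,u))$ its
\textbf{variational module}.

\begin{proposition}\label{criterion}
For $j=1,\dots,n$, let $u_j$ be a divergent tuple solving a meromorphic system
$\Phi_j$, with variational module $E_j$. If $E_1,\dots,E_n$ are simple and
pairwise non-isomorphic, then $u:=(u_1,\dots,u_n)$ is analytically
transcendental.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$, let $z_j$ be
the tuple of variables corresponding to $u_j$, and let $N$ be the total length
of $z:=(z_1,\dots,z_n)$. Then $u$ solves the system
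$\Phi:=(\Phi_1(x,z_1),\dots,\Phi_n(x,z_n))$. The matrix
$L:=\partial_z\Phi(x,u)$ is block diagonal, and
$E(L)=E_1\oplus\dots\oplus E_n$.

For $f\in\OO:=\R\{x,z\}[1/x]$, let $\omega_f$ be the row vector
$\partial_zf(x,u)$. Set
\begin{align*}
\pp&:=\{f\in\OO:\ f(x,u)=0\},\\
T&:=\{w\in K^N:\ \omega_fw=0\text{ for all }f\in\pp\}.
\end{align*}
We have to show that $\pp\cap\R\{x,z\}=0$.

\smallskip
\noindent\emph{Step 1: $T$ is a submodule of $E(L)$.}
For $f\in\OO$, put $Df:=\partial_xf+\partial_zf\cdot\Phi\in\OO$. By the chain
rule, $(Df)(x,u)=\big(f(x,u)\big)'$, so $D\pp\subseteq\pp$. Evaluating the
identity
$$\partial_z(Df)=D(\partial_zf)+\partial_zf\cdot\partial_z\Phi$$
at $z=u$ gives $\omega_{Df}=\omega_f'+\omega_fL$. For $w\in T$ and $f\in\pp$, it
follows that
$$\omega_f\nabla w=(\omega_fw)'-\omega_{Df}\,w=0.$$

\smallskip
\noindent\emph{Step 2: $T\ne0$.}
Otherwise there are $f_1,\dots,f_N\in\pp$ such that
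$\omega_{f_1},\dots,\omega_{f_N}$ are linearly independent over $K$. After
multiplication by a power of $x$, we may assume that all $f_i$ lie in
$\R\{x,z\}$. Then $u$ converges by Lemma \ref{convergence}, contrary to the
hypothesis.

\smallskip
\noindent\emph{Step 3: $T$ contains one of the summands $E_j$.}
Let $T_0\subseteq T$ be a nonzero submodule of least dimension. Since $T_0$ and
$E_j$ are simple, each projection $T_0\to E_j$ is zero or an isomorphism. Since
the $E_j$ are pairwise non-isomorphic, exactly one of these projections is
nonzero. So $T_0=E_j$ for some $j$, and after renumbering we may assume $j=n$.

\smallskip
\noindent\emph{Step 4: removing $u_n$.}
This step is adapted from the proof of \cite[Theorem 4.4]{RSS}; see also
\cite[Section 6]{LSS}. The inclusion $E_n\subseteq T$ says that $\pp$ is stable
under differentiation with respect to each variable in $z_n$. Let
$f\in\pp\cap\R\{x,z\}$, and put
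$$\tilde f(x,z_n):=f(x,u_1,\dots,u_{n-1},z_n)\in\Ps{R}{x,z_n}.$$
Then $\tilde f$ and all its iterated $z_n$-derivatives vanish at $z_n=u_n$. By
Taylor's formula, $\tilde f(x,u_n+z_n)=0$, and so $\tilde f=0$. Now expand
$$f=\sum_\kappa f_\kappa(x,z_1,\dots,z_{n-1})\,z_n^\kappa,$$
where $\kappa$ runs over multi-indices. Each $f_\kappa$ converges, and
$\tilde f=0$ means that $f_\kappa(x,u_1,\dots,u_{n-1})=0$ for every $\kappa$. By
the inductive hypothesis all $f_\kappa$ are zero, so $f=0$.
\end{proof}

\section{Completing the proof}\label{end}

In the next two lemmas, $B=aI+x^rM$ is a rotational matrix, written as in
Definition \ref{rot}. For a positive $q$-short polynomial $P$, we set
$$L_P:=P'P^{-q-1}\,B(P)\in\MM_2(K).$$
The \textbf{leading} term of a nonzero series or polynomial is its term of
lowest order. If $P$ has leading term $cx^\nu$, then $P'P^{r-q-1}$ has leading
term $\nu c^{r-q}x^{-1-(q-r)\nu}$. As $r\le q$,
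\begin{equation}\label{eq:pole}
P'P^{r-q-1}\ \text{ has a pole and a positive leading coefficient.}
\end{equation}

\begin{lemma}\label{simple}
The module $E(L_P)$ is simple.
\end{lemma}

\begin{proof}
Otherwise it has a submodule $Kv$ of dimension one, and we may take
$v\in\Ps{R}{x}^2$ with $v(0)\ne0$. Then $\det(v,v'-L_Pv)=0$, that is,
$$\det(v,v')=P'P^{r-q-1}\,\det\big(v,M(P)v\big).$$
Since $M(0)$ has no real eigenvector, $\det(v(0),M(0)v(0))\ne0$. By
\eqref{eq:pole}, the right-hand side has a pole, while the left-hand side has
none.
\end{proof}

\begin{lemma}\label{distinct}
Let $P_1$ and $P_2$ be positive $q$-short polynomials. If $E(L_{P_1})$ and
$E(L_{P_2})$ are isomorphic, then $P_1=P_2$.
\end{lemma}

\begin{proof}
Conjugates and imaginary parts of complex series are taken coefficientwise. The
eigenvalues of $M(0)$ are distinct and conjugate, so there are
$\mu\in\Ps{C}{x}$ with $\im\mu(0)>0$ and $C\in\GL_2(\Ps{C}{x})$ such that
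$C^{-1}MC=\diag(\mu,\bar\mu)$. Put $\lambda:=a+x^r\mu$. Then $\lambda(0)\ne0$,
because $\lambda(0)$ is an eigenvalue of $B(0)$. For $j=1,2$, set
$$C_j:=C(P_j),\qquad \ell_j:=P_j'P_j^{-q-1}\lambda(P_j),\qquad
\Lambda_j:=\diag(\ell_j,\bar\ell_j),$$
so that $C_j^{-1}L_{P_j}C_j=\Lambda_j$.

Let $G:E(L_{P_1})\to E(L_{P_2})$ be an isomorphism, and put $F:=C_2^{-1}GC_1$.
Let $\varphi$ be a nonzero entry of $F$ of least order, say $m$. By
\eqref{eq:morphism},
\begin{align*}
F'&=\Lambda_2F-F\Lambda_1-C_2^{-1}C_2'F+FC_1^{-1}C_1'\\
&=\Lambda_2F-F\Lambda_1+O(x^m).
\end{align*}
Read this equation at the position of $\varphi$, divide by $\varphi$, and
conjugate if $\varphi$ lies in the second row. Since
$\varphi'/\varphi=m/x+O(1)$, we find that
$$\ell_2-\ell_1=m/x+O(1)\qquad\text{or}\qquad\ell_2-\bar\ell_1=m/x+O(1).$$
In the second case, $\im\ell_1+\im\ell_2$ would have no pole. This is
impossible: by \eqref{eq:pole}, each of the two series
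$$\im\ell_j=P_j'P_j^{r-q-1}\,(\im\mu)(P_j)$$
has a pole and a positive leading coefficient. So the first case holds.

It remains to recover the polynomials from this information. The computation is
a version of one in the proof of \cite[Theorem 4.4]{RSS} and of the Subclaim in
\cite[Section 6]{LSS}. Integrating term by term, write
$$x^{-q-1}\lambda=Q'+b/x,\qquad Q=\sum_{i\ge-q}Q_ix^i,$$
with $b\in\C$ and $Q_{-q}=-\lambda(0)/q\ne0$. Then
$\ell_j=\big(Q(P_j)\big)'+O(1/x)$. Hence the derivative of $Q(P_2)-Q(P_1)$ is
$O(1/x)$, and so
\begin{equation}\label{eq:nopole}
Q(P_2)-Q(P_1)\ \text{ has no pole.}
\end{equation}
If $P_j$ has leading term $c_jx^{\nu_j}$, then $Q(P_j)$ has leading term
$Q_{-q}c_j^{-q}x^{-q\nu_j}$. As $c_1,c_2>0$, it follows from \eqref{eq:nopole}
that $c_1=c_2$ and $\nu_1=\nu_2=:\nu$.

Suppose that $P_1\ne P_2$. Both have degree less than $(q+1)\nu$, so
$\ord(P_2-P_1)=\nu+d$ with $0<d<q\nu$. Thus
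$P_2=P_1\cdot\big(1+ex^d+O(x^{d+1})\big)$ for some real $e\ne0$, and
$$Q(P_2)-Q(P_1)=\sum_{i\ge-q}Q_iP_1^i\cdot\big(i\,e\,x^d+O(x^{d+1})\big).$$
The term with index $i=-q$ has order exactly $d-q\nu<0$, and all other terms
have larger order. This contradicts \eqref{eq:nopole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sat}]
Let $k\ge0$, and let $P_1,\dots,P_n$ be distinct positive $q$-short polynomials.
Put $p:=J_kH$ and $v:=R_kH$. Substituting $H=p+x^kv$ into \eqref{eq:system}, we
see that $v$ solves the meromorphic system
$$\Psi(x,y):=x^{-k}\big(x^{-q-1}\Theta(x,p+x^ky)-p'\big)-\frac kx\,y.$$
Moreover,
$$\partial_y\Psi(x,v)=x^{-q-1}B,\qquad\text{where }
B:=\partial_y\Theta(x,H)-kx^qI.$$
The term $kx^qI$ is scalar and vanishes at $0$, so $B$ is rotational.

The pair $u_j:=v\circ P_j$ solves the meromorphic system
$P_j'(x)\,\Psi(P_j(x),y)$, and its variational module is $E(L_{P_j})$. By Lemmas
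\ref{simple} and \ref{distinct}, these $n$ modules are simple and pairwise
non-isomorphic.

Each $u_j$ diverges. Indeed, as $P_j$ is positive, we have $P_j=\psi^\nu$ with
$\nu=\ord P_j$ and $\psi\in\R\{x\}$ of order $1$. If $u_j$ converged, then
composing it with the inverse germ of $\psi$ would show that $v(x^\nu)$
converges, and hence that $v$ and $H$ do.

By Proposition \ref{criterion}, the tuple $(u_1,\dots,u_n)$ is analytically
transcendental. So $H$ is SAT, which also completes the proof of the Main
Theorem.
\end{proof}

\begin{thebibliography}{CMS04}

\bibitem[Art68]{Artin}
M. Artin, \emph{On the solutions of analytic equations}, Invent. Math.
\textbf{5} (1968), 277--291.

\bibitem[Ax71]{Ax}
J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971),
252--268.

\bibitem[CMS00]{CMS1}
F. Cano, R. Moussu and F. Sanz, \emph{Oscillation, spiralement,
tourbillonnement}, Comment. Math. Helv. \textbf{75} (2000), 284--318.

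\bibitem[CMS04]{CMS2}
F. Cano, R. Moussu and F. Sanz, \emph{Pinceaux de courbes int\'egrales d'un
champ de vecteurs analytique}, Ast\'erisque \textbf{297} (2004), 1--34.

\bibitem[CW15]{CW}
G. Casale and J.-A. Weil, \emph{Galoisian methods for testing irreducibility of
order two nonlinear differential equations}, arXiv:1504.08134.

\bibitem[DF21]{DF}
M. DeVilbiss and J. Freitag, \emph{Generic differential equations are strongly
minimal}, arXiv:2106.02627.

\bibitem[DM96]{DM}
L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal
structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[LSS13]{LSS}
O. Le Gal, F. Sanz and P. Speissegger, \emph{Trajectories in interlaced integral
pencils of 3-dimensional analytic vector fields are o-minimal},
arXiv:1310.2225.

\bibitem[RSS07]{RSS}
J.-P. Rolin, F. Sanz and R. Sch\"afke, \emph{Quasi-analytic solutions of
analytic ordinary differential equations and o-minimal structures}, Proc. London
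Math. Soc. (3) \textbf{95} (2007), 413--442; arXiv:math/0505073.

\bibitem[RSW03]{RSW}
J.-P. Rolin, P. Speissegger and A. J. Wilkie, \emph{Quasianalytic
Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc. \textbf{16}
(2003), 751--777.

\bibitem[Tou72]{Tou}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
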